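# Lifting commuting order zero maps by taking roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadwin and Shulman's lifting theorem says that commuting order zero maps from matrices into a von Neumann central sequence algebra lift to commuting order zero maps into the C\*-central sequence algebra. We prove it in under a page, from Kaplansky's density theorem and the operator monotonicity of roots. The proof allows arbitrary separable domains and up to $\aleph_1$ maps. An appendix shows that the statement for families of unrestricted size is equivalent to the continuum hypothesis.

## 1. Statement and background

Let $A$ be a C\*-algebra with a faithful tracial state $\tau$, and let $N\supseteq A$ be its weak closure in the GNS representation. Write $\|x\|_2=\tau(x^*x)^{1/2}$. For a free ultrafilter $\omega$ on $\mathbb N=\{1,2,\dots\}$, put

$$A_\omega=\ell^\infty(A)/\{x:\lim_\omega\|x_k\|=0\},\qquad N^\omega=\ell^\infty(N)/\{x:\lim_\omega\|x_k\|_2=0\}.$$

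Let $\gamma:A_\omega\to N^\omega$ be the natural map. An *order zero map* is a completely positive contraction that preserves orthogonality of positive elements. A family of maps is *commuting* if maps with distinct indices have commuting ranges.

**Theorem 1.** *Let $A$ be separable. Let $\phi_i:D_i\to N^\omega\cap N'$, $i\in I$, be a commuting family of order zero maps, where each C\*-algebra $D_i$ is separable and $|I|\le\aleph_1$. Then there is a commuting family of order zero maps $\psi_i:D_i\to A_\omega\cap A'$ with $\gamma\psi_i=\phi_i$.*

The theorem of Hadwin and Shulman [HS, Theorem 8], announced in their abstract, is the case $D_i=M_n$. Two hypotheses are implicit there.

- **Size of the family.** They write "any commuting family", but their argument treats finite and countably infinite families. Theorem 1 covers these, and under the continuum hypothesis (CH) it yields all families. If CH fails, the unrestricted statement is false (Theorem 6).
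- **Separability of $A$.** They invoke the surjectivity of $A_\omega\cap A'\to N^\omega\cap N'$, proved for separable $A$ by Sato [Sa] in the nuclear case and by Kirchberg and Rørdam [KR, Theorem 3.3] without nuclearity. Theorem 3 below covers countable families for every $A$ for which this map is onto. The case of one map on $M_1$ shows that this condition is necessary.

### Previous proofs

The argument of [HS] starts from the surjectivity theorem. It uses the Winter–Zacharias correspondence [WZ] and a presentation lemma, stated without proof, to pass to a matrix algebra over functions on a cube. It then uses a space-filling curve, the bidual, Gleason's theorem, and Loring's theorem that matrix cones are projective [L].

In the arXiv version, the presentation step needs repair. For $n\ge2$, the universal algebra of two commuting order zero maps on $M_n$ has irreducible representations of dimensions both $n$ and $n^2$. It is therefore not a matrix algebra over a commutative algebra.

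The shortest route I know from the literature uses Kirchberg's $\sigma$-ideals [K]. One multiplies arbitrary lifts by $1-e$, where $e\in\ker\gamma$ commutes with the data and acts as a unit on all the errors. The difficulty lies in finding $e$. In [KR, §§3–4] this takes two existence theorems: quasicentral approximate units, which come from a Hahn–Banach argument, and Kirchberg's $\varepsilon$-test.

### What is new

We keep Kirchberg's cutoff $1-e$ and replace both existence theorems by a formula, $e_k=a_k^{1/r_k}$. The point is that a crude inequality $uau^*\le Ka$ becomes $ueu^*\le e$ after taking high roots, because $K^{1/r}\to1$. I have not seen this construction in the literature.

| Proof | Main inputs |
|---|---|
| Hadwin–Shulman | Sato–Kirchberg–Rørdam surjectivity, Winter–Zacharias, the presentation lemma, Hahn–Mazurkiewicz, Gleason, Loring |
| Via $\sigma$-ideals | Kaplansky density, quasicentral approximate units, the $\varepsilon$-test |
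| Section 2 | Kaplansky density, and $0\le x\le y\Rightarrow x^{1/r}\le y^{1/r}$ for $r\ge1$ |

Section 2 is the entire proof of Theorem 1, and it reproves the surjectivity theorem as a special case. The later sections are supplements and are not used in it.

## 2. Proof of Theorem 1

Let $q:\ell^\infty(A)\to N^\omega$ be the natural map and let $J=\ker q$. The map $q$ is onto: given a bounded sequence $(x_k)$ in $N$, Kaplansky's theorem provides $y_k\in A$ with $\|y_k\|\le\|x_k\|$ and $\|x_k-y_k\|_2<1/k$.

Write $\bar x$ for the class of a sequence $x$ in the norm ultrapower, so that $\gamma(\bar x)=q(x)$. If $A$ is not unital, we adjoin $1_N$ for the purpose of computation.

**Lemma 2.** *For every separable C\*-subalgebra $C\subseteq\ell^\infty(A)$ there is a positive contraction $e\in J$ such that $\bar e$ commutes with $\bar c$ for all $c\in C$, and $(1-\bar e)\bar c=0$ for all $c\in C\cap J$.*

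*Proof.* Let $(c_j)_{j\ge1}$ be dense in the unit ball of $C\cap J$. Let $(u_j)_{j\ge1}$ be a list of unitaries that generates $C+\mathbb C1$ and is closed under adjoints. The map

$$x\longmapsto\sum_{j\ge1}2^{-j-1}\bigl(c_jc_j^*+u_jxu_j^*\bigr)$$

sends the positive unit ball of $C\cap J$ into itself and is $\tfrac12$-Lipschitz. Its fixed point $a=(a_k)$ satisfies

$$u_jau_j^*\le2^{j+1}a,\qquad c_jc_j^*\le2^{j+1}a.\tag{1}$$

Let $r_k$ be the largest $r\in\{1,\dots,k\}$ with $\tau(a_k)\le r^{-r}$. Since $a\in J$, we have $\lim_\omega\tau(a_k)=0$, and hence $\lim_\omega r_k=\infty$. Put

$$e_k=a_k^{1/r_k}.$$

By Jensen's inequality, $\|e_k\|_2^2\le\tau(e_k)\le\tau(a_k)^{1/r_k}\le1/r_k$. Thus $e\in J$.

Taking $r_k$-th roots in the $k$-th coordinate of the first inequality in (1) gives

$$u_{j,k}\,e_k\,u_{j,k}^*\le2^{(j+1)/r_k}e_k.$$

Hence $\bar u_j\bar e\bar u_j^*\le\bar e$. The same holds with $u_j^*$ in place of $u_j$, which gives the reverse inequality. So $\bar e$ commutes with every $\bar u_j$, and hence with the image of $C$.

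Finally, $t^{1+1/r}\to t$ uniformly on $[0,1]$, so $(1-\bar e)\bar a=0$. The second inequality in (1) gives $(1-\bar e)\bar c_j\bar c_j^*(1-\bar e)=0$. Thus $(1-\bar e)\bar c_j=0$ for all $j$. ∎

Given $C$ and $e$ as in the lemma, the completely positive contraction

$$c\longmapsto(1-\bar e)\bar c=(1-\bar e)^{1/2}\,\bar c\,(1-\bar e)^{1/2}$$

vanishes on $C\cap J$. It therefore induces a completely positive contraction $\sigma:q(C)\to A_\omega$. For $x,y\in q(C)$ and $c\in C$, the definition gives

$$\gamma\sigma(x)=x,\qquad\sigma(x)\sigma(y)=(1-\bar e)\sigma(xy),\qquad[\sigma(x),\bar c]=\sigma([x,q(c)]).\tag{2}$$

*Proof of Theorem 1.* Well-order $I$ so that every index has at most countably many predecessors. Suppose that $\psi_j$ has been defined for $j<i$. Choose a separable C\*-subalgebra $C\subseteq\ell^\infty(A)$ such that $q(C)\supseteq\phi_i(D_i)$ and the image of $C$ in $A_\omega$ contains $A$ and all $\psi_j(D_j)$, $j<i$. With $\sigma$ as above, set

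$$\psi_i=\sigma\phi_i.$$

By the first two identities in (2), $\psi_i$ is an order zero lift of $\phi_i$. The range of $\phi_i$ commutes with $A$ and with $\gamma\psi_j(D_j)=\phi_j(D_j)$ for $j<i$. By the third identity, the range of $\psi_i$ commutes with $A$ and with these $\psi_j(D_j)$. ∎

## 3. Arbitrary surjections

The argument of [HS] is designed to work for any surjection onto a von Neumann algebra. That version also has a short direct proof.

**Theorem 3.** *Let $q:B\to M$ be a surjective \*-homomorphism from a C\*-algebra onto a von Neumann algebra. Every countable commuting family of order zero maps $\phi_i:M_{n_i}\to M$ lifts to a commuting family of order zero maps into $B$.*

The following lemma adapts Glimm's construction of approximate matrix units. Its inductive use is in the spirit of Loring and Pedersen's AF telescopes [LP].

**Lemma 4.** *Let $q:B\to Q$ be a surjection of C\*-algebras. Every \*-homomorphism $\pi:M_n\to Q$ has an order zero lift $\psi$ with $q(B\cap\psi(M_n)')=Q\cap\pi(M_n)'$.*

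*Proof.* Write $p_{jk}=\pi(e_{jk})$. Lift $\sum_jj\,p_{jj}$ to a self-adjoint $s$. The elements $a_j=(1-2|s-j|)_+$ are orthogonal lifts of the $p_{jj}$. Let $b_j$ lift $p_{j1}$. Starting from $c_0=a_1$, define for $j=1,\dots,n$

$$y_j=a_jb_jc_{j-1},\quad t_j=y_j^*y_j,\quad v_j=y_j\max(t_j,\tfrac12)^{-1/2},\quad c_j=(2t_j-1)_+.$$

Then $q(v_j)=p_{j1}$ and $q(c_j)=p_{11}$. Moreover,

$$v_j^*v_k=0\ \ (j\ne k),\qquad v_j^*v_jc_j=c_j,\qquad c_j\in\overline{c_{j-1}Bc_{j-1}}.$$

Hence $v_j^*v_kd=\delta_{jk}d$ for all $d\in D=\overline{c_nBc_n}$. So $\Theta(e_{jk}\otimes d)=v_jdv_k^*$ defines a \*-homomorphism $M_n\otimes D\to B$.

By functional calculus on $c_n$, choose positive contractions $d_1,d_2,d_3\in D$ lifting $p_{11}$, with $d_1d_2=d_2$ and $d_2d_3=d_3$. Then $\psi(x)=\Theta(x\otimes d_2)$ is an order zero lift of $\pi$. Its range is annihilated by $w=1-\Theta(1\otimes d_1)$. For every $b\in B$, the element

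$$\Theta(1\otimes d_3bd_3)+wbw$$

therefore commutes with $\psi(M_n)$. Its image in $Q$ is

$$\sum_jp_{j1}q(b)p_{1j}+(1-\pi(1))q(b)(1-\pi(1)),$$

which equals $q(b)$ when $q(b)$ commutes with $\pi(M_n)$. This proves the nontrivial inclusion. ∎

*Proof of Theorem 3.* Any countable commuting family of \*-homomorphisms from matrix algebras has commuting order zero lifts. Indeed, apply Lemma 4 to the first map, restrict $q$ to the relative commutants, and repeat.

By the structure theorem [WZ, Theorem 3.3], $\phi_i=h_i\pi_i$. Here $h_i=\phi_i(1)$, and $\pi_i$ is a \*-homomorphism that commutes with $h_i$ and takes values in the weak closure of $C^*(\phi_i(M_{n_i}))$. Binary expansion gives $h_i=\sum_{k\ge1}2^{-k}p_{ik}$, where the $p_{ik}$ are spectral projections of $h_i$.

Regard each $p_{ik}$ as a \*-homomorphism from $M_1$. The $\pi_i$ and $p_{ik}$ form a countable commuting family, so they have commuting order zero lifts $\Pi_i$ and $P_{ik}$. The required lifts are

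$$\psi_i(x)=\Bigl(\sum_k2^{-k}P_{ik}(1)\Bigr)\Pi_i(x).\qquad∎$$

## 4. The commutative case

Hadwin and Shulman also characterize lifting for commutative algebras [HS, Theorem 5]. A Borel section shortens the proof of their principal equivalence.

**Proposition 5.** *Let $K$ be a nonempty compact metric space. Unital \*-homomorphisms from $C(K)$ lift through all unital surjections onto von Neumann algebras if and only if $K$ is a continuous image of $[0,1]$.*

By the Hahn–Mazurkiewicz theorem, these are the connected, locally path-connected $K$.

*Proof.* Let $\alpha:[0,1]\to K$ be a continuous surjection. The section $s(x)=\min\alpha^{-1}(x)$ is Borel, since $\{s\le t\}=\alpha([0,t])$. Extend $\rho:C(K)\to M$ to bounded Borel functions by the spectral theorem, and lift $\rho(s)$ to a positive contraction $H$. Then $f\mapsto(f\circ\alpha)(H)$ lifts $\rho$.

For the converse, we follow [HS] and use a cube. The algebra $\ell^\infty(K)$ is a quotient of $C([0,1]^S)$, where $S$ is its set of positive contractions. A lift of the inclusion $C(K)\subseteq\ell^\infty(K)$ is injective, and its separable range involves only countably many coordinates. So $K$ is a continuous image of $[0,1]^{\mathbb N}$, and hence of $[0,1]$. ∎

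## Appendix. Families of unrestricted size

This appendix shows that the cardinality bound in Theorem 1 cannot be removed.

**Theorem 6.** *Fix $n\ge1$. CH is equivalent to the following statement: for all separable $A$ and all $\tau$ and $\omega$, every commuting family of order zero maps $M_n\to N^\omega\cap N'$ lifts to a commuting family of order zero maps into $A_\omega\cap A'$.*

We use two classical facts.

- *Hewitt–Marczewski–Pondiczery:* a product of at most $2^{\aleph_0}$ separable spaces is separable.
- *Sikorski:* a homomorphism from a Boolean subalgebra into a complete Boolean algebra extends to the whole algebra.

Step 3 follows the ultrafilter methods of [Sh, VI.3.12] and [MS].

*Proof.* Under CH there are at most $\aleph_1$ distinct linear maps $M_n\to N^\omega$. Apply Theorem 1 to the distinct members of the family. A repeated member has commutative range, and by (2) so does its lift. That lift can therefore be repeated.

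Now assume $2^{\aleph_0}\ge\aleph_2$.

**Step 1: finite patterns.** Let $U=\bigotimes_{l\ge1}(M_2\otimes M_n)$, with tracial state $\mathrm{tr}$. Let $A$ be the algebra of convergent sequences $(x(t))_{t\in\mathbb N}$ in $U$, with $\tau(x)=\sum_t2^{-t}\mathrm{tr}(x(t))$. Let $A_r$ consist of the elements with values in the first $r$ factors. Then $\bigcup_rA_r$ is dense in $A$.

Say that \*-homomorphisms $\theta,\theta':M_n\to A$ *clash at $m$* if their ranges commute at every $t\ne m$, while $2\theta(1)-1$ and $2\theta'(1)-1$ anticommute at $t=m$.

Let $X_l,Z_l$ be anticommuting self-adjoint unitaries in the $l$-th copy of $M_2$, and let $\iota_l$ embed the $l$-th copy of $M_n$. Given a finite $F\subseteq\mathbb N$ and numbers $m_{jl}\in\mathbb N$ for $j<l$ in $F$, put

$$s_l(t)=X_l\prod_{j\in F,\ j<l,\ m_{jl}=t}Z_j,\qquad\theta_l(x)=\tfrac12(1+s_l)\iota_l(x)\qquad(l\in F).$$

Then $\theta_j$ and $\theta_l$ clash at $m_{jl}$. All these maps commute with $A_r$ if $\min F>r$. Let $\mathcal D$ be the countable set of maps obtained in this way.

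**Step 2: a filter.** For each $\beta<\aleph_2$, fix an injection $\alpha\mapsto c(\alpha,\beta)$ from $\beta$ into $\aleph_1$. Choose a sequence

$$k\longmapsto\bigl((\theta_{\alpha,k})_{\alpha<\aleph_2},\,(f_\xi(k))_{\xi<\aleph_1}\bigr)$$

that is dense in the product of discrete spaces $\mathcal D^{\aleph_2}\times\mathbb N^{\aleph_1}$. Let $\mathcal F$ be the filter generated by all the sets

$$\{k:\theta_{\alpha,k}\text{ commutes with }A_r\},\qquad\{k:\theta_{\alpha,k},\theta_{\beta,k}\text{ clash at }f_{c(\alpha,\beta)}(k)\}\quad(\alpha<\beta).$$

By Step 1 and density, any prescribed values of finitely many distinct $f_\xi$ are attained simultaneously on each member of $\mathcal F$.

**Step 3: an ultrafilter.** We find $\omega\supseteq\mathcal F$ with these two properties:

- (a) $\lim_\omega f_\xi=\infty$ for every $\xi$. In particular, $\omega$ is free.
- (b) If $\lim_\omega g=\infty$, there is $\eta<\aleph_1$ such that $\{f_\xi\le g\}\in\omega$ for all $\xi\ge\eta$.

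Let $\mathbb B$ be the measure algebra of $\mathbb N^{\aleph_1}$, with independent coordinates $z_\xi$ satisfying $\Pr(z_\xi=m)=2^{-m}$. It is a complete Boolean algebra. Let $\mathbb B_\xi$ consist of the events depending on coordinates below $\xi$. Every countable subset of $\mathbb B$ lies in some $\mathbb B_\xi$ with $\xi<\aleph_1$.

By Step 2, the assignment $\{z_\xi=m\}\mapsto\{f_\xi=m\}$ embeds the algebra of sets generated by the $\{z_\xi=m\}$ into $\mathcal P(\mathbb N)/\mathcal F$. Sikorski's theorem thus gives a homomorphism $\lambda:\mathcal P(\mathbb N)\to\mathbb B$ that equals $1$ on $\mathcal F$ and sends $\{f_\xi=m\}$ to $[z_\xi=m]$.

Recursively choose increasing ultrafilters $\mathcal U_\xi$ on $\mathbb B_\xi$ such that

$$\bigvee_{m\ge r}\bigl(b_m\wedge[z_\xi=m]\bigr)\in\mathcal U_{\xi+1}\quad\text{whenever }r\in\mathbb N\text{ and all }b_m\in\mathcal U_\xi.\tag{3}$$

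This is possible because the displayed elements are nonzero by independence, are closed under finite meets, and include every element of $\mathcal U_\xi$. At limit stages, extend the union. Put $\omega=\lambda^{-1}(\bigcup_\xi\mathcal U_\xi)$.

Taking $b_m=1$ in (3) gives (a). For (b), the elements $b_m=\lambda(\{g\ge m\})$ all lie in one $\mathcal U_\eta$. For $\xi\ge\eta$, the element $\lambda(\{f_\xi\le g\})$ dominates every $b_m\wedge[z_\xi=m]$, so (3) gives (b).

**Step 4: the counterexample.** The sequences $(\theta_{\alpha,k})_k$ define \*-homomorphisms $\phi_\alpha:M_n\to N^\omega$. They commute with every $A_r$, hence with $N$. They also commute with each other, because the $k$-th commutators are supported at $t=f_{c(\alpha,\beta)}(k)$, whose weight tends to $0$ by (a).

Suppose they have commuting order zero lifts $\psi_\alpha$. Represent $2\psi_\alpha(1)-1$ by contractions $y_{\alpha,k}\in A$, and put $s_{\alpha,k}=2\theta_{\alpha,k}(1)-1$. Let $g_\alpha(k)$ be the largest $m\in\{0,\dots,k\}$ such that

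$$\|y_{\alpha,k}(t)-s_{\alpha,k}(t)\|_{2,\mathrm{tr}}\le\tfrac14\quad\text{for all }t\le m.$$

Since $\psi_\alpha$ lifts $\phi_\alpha$, we have $\lim_\omega g_\alpha=\infty$. Apply (b) to each $g_\alpha$. A single $\eta$ works for all $\alpha$ in some set $S$ of size $\aleph_2$. Choose $\beta\in S$ with uncountably many predecessors in $S$. By injectivity, one such predecessor $\alpha$ has $\xi=c(\alpha,\beta)\ge\eta$.

For $\omega$-almost every $k$, the point $t=f_\xi(k)$ is at most $\min(g_\alpha(k),g_\beta(k))$, and the unitaries $s_{\alpha,k}(t)$ and $s_{\beta,k}(t)$ anticommute. Hence

$$\|[y_{\alpha,k},y_{\beta,k}]\|\ge\|[y_{\alpha,k}(t),y_{\beta,k}(t)]\|_{2,\mathrm{tr}}\ge2-4\cdot\tfrac14=1.$$

This contradicts $[\psi_\alpha(1),\psi_\beta(1)]=0$. ∎

## References

- [HS] D. Hadwin and T. Shulman, *Variations of projectivity for C\*-algebras*, Pacific J. Math. 301 (2019), 421–440. Numbering and comments refer to arXiv:1709.01379.
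- [K] E. Kirchberg, *Central sequences in C\*-algebras and strongly purely infinite algebras*, Abel Symposia 1, Springer, 2006, 175–231.
- [KR] E. Kirchberg and M. Rørdam, *Central sequence C\*-algebras and tensorial absorption of the Jiang–Su algebra*, J. Reine Angew. Math. 695 (2014), 175–214.
- [L] T. Loring, *Lifting Solutions to Perturbing Problems in C\*-algebras*, Fields Institute Monographs 8, AMS, 1997.
- [LP] T. Loring and G. K. Pedersen, *Projectivity, transitivity and AF-telescopes*, Trans. Amer. Math. Soc. 350 (1998), 4313–4339.
- [MS] M. Malliaris and S. Shelah, *A dividing line within simple unstable theories*, Adv. Math. 249 (2013), 250–288.
- [Sa] Y. Sato, *Discrete amenable group actions on von Neumann algebras and invariant nuclear C\*-subalgebras*, preprint, 2011.
- [Sh] S. Shelah, *Classification Theory*, 2nd ed., North-Holland, 1990.
- [WZ] W. Winter and J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009), 311–324.
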